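# A short proof of the Polyakov–Alvarez formula for conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvin's formula compares the determinant of the Friedrichs Laplacian of a conical metric with that of a smooth conformal metric. We prove it, with or without boundary and with its explicit constant, by the classical variational argument along a path on which the cone angles change. Two consequences of the maximum principle replace the gluing formulas, the calculus of cone operators, and the determinant of the flat cone. The proof also gives the analytic continuation of the zeta function and removes an analyticity hypothesis.

## 1. The theorem

Let $M$ be a compact connected Riemann surface with smooth, possibly empty, boundary. Let $g_0$ be a smooth conformal metric and let $g_1=e^{2\varphi}g_0$, where $\varphi$ is smooth except at interior points $P_1,\dots,P_n$. In a holomorphic coordinate $z$ centred at $P_j$, write
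$$
g_1=|z|^{2\beta_j}e^{2\phi_j}|dz|^2,\qquad g_0=e^{2\psi_j}|dz|^2,\qquad \beta_j>-1,\quad \beta_j\neq0 .
$$
We assume that, for some $\delta\in(0,1]$ and every multi-index $\alpha$,
$$
\partial^\alpha\bigl(\phi_j(z)-\phi_j(0)\bigr)=O\bigl(|z|^{\delta-|\alpha|}\bigr)\qquad (z\to0). \tag{H}
$$

For $i=0,1$, let $\Delta_i\ge0$ be the Friedrichs Laplacian of $g_i$, with Dirichlet conditions on $\partial M$. Let $\zeta_i(s)=\sum\mu^{-s}$, summed over its positive eigenvalues, and put $\det\Delta_i=e^{-\zeta_i'(0)}$. Write $A_i$ for the area, $K_i$ for the Gaussian curvature away from the $P_j$, and $\kappa_i$ for the geodesic curvature of $\partial M$. Put $N_0=1$ if $\partial M=\varnothing$ and $N_0=0$ otherwise. With $\mathbf n$ the outward unit normal of $g_0$, set
$$
S=\frac1{12\pi}\int_M\varphi\,(K_0\,dA_0+K_1\,dA_1)+\frac1{12\pi}\int_{\partial M}\bigl(\varphi\,\partial_{\mathbf n}\varphi+2\kappa_0\varphi+3\,\partial_{\mathbf n}\varphi\bigr)\,ds_0 .
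$$

**Theorem.** *Under* (H), *$\zeta_1$ continues analytically to $s=0$, and*
$$
\log\frac{\det\Delta_1}{\det\Delta_0}-N_0\log\frac{A_1}{A_0}
=-S+\frac16\sum_j\beta_j\Bigl(\frac{\phi_j(0)}{\beta_j+1}-\psi_j(0)\Bigr)-\sum_jC(\beta_j), \tag{1}
$$
*where*
$$
C(\beta)=2\zeta_B'(0;\beta+1,1,1)-2\zeta_R'(-1)-\frac{\beta^2\log2}{6(\beta+1)}-\frac\beta{12}+\frac12\log(\beta+1).
$$
*Here $\zeta_R$ is the Riemann zeta function and $\zeta_B(s;a,1,1)=\sum_{l,m\ge0}(al+m+1)^{-s}$.*

### This contains Kalvin's theorem

The two cases of (1) are the two parts of [K, Theorem 1.1]. There $K_1$ is assumed smooth on $M$, and $\phi_j$ is assumed continuous and dilation analytic.

The first two assumptions already imply (H). Drop the index $j$. The right side of
$$-\nabla^2\phi=K_1|z|^{2\beta}e^{2\phi}$$
lies in $L^p$ for some $p>1$. Hence $\phi$ is Hölder continuous with some exponent $\delta\le\min(1,2\beta+2)$. The functions $v_R(z)=R^{-\delta}(\phi(Rz)-\phi(0))$ are then uniformly bounded on $\frac12<|z|<2$, and
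$$-\nabla^2v_R=R^{2\beta+2-\delta}K_1(Rz)\,|z|^{2\beta}e^{2\phi(0)+2R^\delta v_R}.$$
Interior elliptic estimates bound all their derivatives on $|z|=1$, uniformly as $R\to0$. This is (H).

Condition (H) also holds whenever $\phi$ is smooth in $z$, or smooth up to the tip in the polar coordinates $(|z|^{\beta+1},\arg z)$. In particular, it allows unbounded curvature.

### Earlier work and what is new

For smooth metrics, (1) is due to Polyakov [P] and Alvarez [A]; see also [OPS]. To my knowledge, Kalvin's is the only earlier proof of the general conical formula. It cuts out shrinking discs and combines the smooth formula with three further ingredients:

- Burghelea–Friedlander–Kappeler gluing formulas [BFK], extended to conical surfaces;
- heat trace expansions for cone operators [BS, GKM];
- Spreafico's determinant of the flat cone [S].

Variational proofs are known in special cases. Aldana, Kirsten and Rowlett [AKR] treat conformal factors that are smooth at the cone points, so that the angles stay fixed. They also suggest that variational methods might enlarge Kalvin's class of metrics. Variation of the angle appears, partly heuristically, in Aurell and Salomonson [AS]. It was carried out rigorously for flat sectors and cones in [AR, AKR], and for flat polyhedral surfaces by Kokotov and Korikov [KK1, KK2].

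The new contribution here is a variational proof of the whole formula, under the weaker hypothesis (H), that uses none of the three ingredients above. We work with the diagonal of the squared resolvent. A conformal metric enters the resolvent equation only as a potential, so the maximum principle compares a curved cone with a flat one pointwise. Nothing has to be computed on the flat cone. It contributes two universal functions of the angle, which we read off from one explicit spectrum.

Localizing to a model follows Kac's principle of "not feeling the boundary" [Ka], recently used for corners by Krusell [Kr]. Fixing universal coefficients from an example is familiar from heat invariants [BG].

### Results used without proof

We use basic elliptic theory, including the weak maximum principle, and two classical results.

**Smooth heat asymptotics** [MS, BG, OPS]. On a smooth compact surface, the Dirichlet heat kernel satisfies $p_t(x,x)=O(1/t)$ for $t\le1$. On compact subsets of the interior,
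$$p_t(x,x)=\frac1{4\pi t}+\frac{K(x)}{12\pi}+O(t).$$
For smooth $f$,
$$\int f\,p_t(x,x)\,dA=\frac{1}{4\pi t}\int f\,dA-\frac1{8\sqrt{\pi t}}\int_\partial f\,ds+D_g(f)+O(\sqrt t),$$
where
$$D_g(f)=\frac1{12\pi}\int fK\,dA+\frac1{12\pi}\int_\partial f\kappa\,ds+\frac1{8\pi}\int_\partial\partial_{\mathbf n}f\,ds .$$
The estimates are uniform over $C^\infty$-compact sets of metrics.

**Rellich's theorem** [Kt, Ch. VII, §3]. In an analytic one-parameter family of compact self-adjoint operators, each nonzero eigenvalue splits locally into analytic branches with analytic orthonormal eigenvectors.

## 2. Two comparison estimates

Let $(\Omega,g)$ be a compact connected surface with a smooth or conical metric as above. The energy $E(f,f)=\int|df|^2dA$ is conformally invariant, and the density of $dA$ lies in $L^p$ for some $p>1$. By the Sobolev and Poincaré inequalities, $E(f,f)+\int f^2dA$ defines a norm equivalent to the usual $H^1$ norm, and $H^1$ embeds compactly in $L^2(dA)$. Points have zero capacity. So the Friedrichs Laplacian is the operator of the form $E$ on $H_0^1(\Omega)$, a space independent of the cone angles. It has eigenvalues $\mu_k\ge0$ and a real orthonormal eigenbasis $e_k$.

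For $\lambda>0$, let $G=G^\Omega_\lambda(x,y)$ be the kernel of $(\Delta+\lambda)^{-1}$. The point $x$ will always be interior and not a cone point. Where $g=V|dz|^2$, we have
$$(-\nabla^2+\lambda V)\,G(x,\cdot)=\delta_x .$$
Two such Green functions with the same pole differ by an $H^1$ function. The weak maximum principle therefore gives the following:

- $G\ge0$ and $\lambda\int G(x,y)\,dA(y)\le1$;
- $G$ increases when $\Omega$ is enlarged;
- $G$ decreases when the measure $\lambda\,dA$ is increased.

Define
$$
q^\Omega(\lambda,x)=\lambda\int_\Omega G(x,y)^2\,dA(y)=\sum_k\frac{\lambda\,e_k(x)^2}{(\lambda+\mu_k)^2}. \tag{2}
$$
It is unchanged when $(g,\lambda)$ is replaced by $(r^{-2}g,r^2\lambda)$ with $r>0$ constant.

If $g$ is smooth, the identity $q=\lambda\int_0^\infty te^{-\lambda t}p_t(x,x)\,dt$ translates the heat asymptotics as follows. For $\lambda\ge1$, the function $q$ is bounded, and
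$$
q=\frac1{4\pi}+\frac K{12\pi\lambda}+O(\lambda^{-2})\quad\text{on compact subsets of the interior}, \tag{3}
$$
$$
\lambda\int fq\,dA=\frac\lambda{4\pi}\int f\,dA-\frac{\sqrt\lambda}{16}\int_\partial f\,ds+D_g(f)+O(\lambda^{-1/2}). \tag{4}
$$

The next lemma holds with or without cone points.

**Lemma 1.**

(a) *If two conformal metrics on $\Omega$ satisfy $e^{-\eta}\hat g\le g\le e^\eta\hat g$, then $e^{-3\eta}\hat q\le q\le e^{3\eta}\hat q$.*

(b) *Let $U\subset\Omega$ be a subsurface with $x$ in its interior. Suppose that every $y\in\partial U\setminus\partial\Omega$ is the centre of a coordinate disc $\{|w|<1\}\subset\Omega\setminus\{x\}$ on which $g\ge\ell^2|dw|^2$. Then, with an absolute implied constant,*
$$0\le q^\Omega(\lambda,x)-q^U(\lambda,x)\lesssim(\lambda\ell^2)^{-2}.$$

*Proof.* (a) Monotonicity gives $G_\lambda\le\hat G_{e^{-\eta}\lambda}$. The integral in (2) then gives $q(\lambda)\le e^{2\eta}\hat q(e^{-\eta}\lambda)$, and the series gives $\hat q(e^{-\eta}\lambda)\le e^\eta\hat q(\lambda)$. Exchange the two metrics for the lower bound.

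(b) Put $v=G^\Omega(x,\cdot)$ and $m=\lambda\ell^2$. On the disc about $y$ we have $\nabla^2v\ge mv\ge0$, so $v$ is subharmonic. Fix a smooth radial $\chi\ge0$ of integral $1$, compactly supported in the unit disc. Integrating over the disc with Lebesgue measure,
$$
m^2v(y)\le m^2\!\int\chi v\le m\!\int\chi\,\nabla^2v=m\!\int v\,\nabla^2\chi\lesssim m\!\int v\le\lambda\!\int_\Omega v\,dA\le1 .
$$
Extend $G^U$ by zero and put $h=v-G^U(x,\cdot)\ge0$. This function solves the homogeneous equation both inside and outside $U$. It equals $v$ on $\partial U$ and vanishes on $\partial\Omega$. By the maximum principle, $h\lesssim m^{-2}$ everywhere. Finally,
$$q^\Omega-q^U=\lambda\int h\,(G^\Omega+G^U)\,dA\le2\sup h. \qquad\square$$

## 3. The trace with a logarithmic weight

Consider the path
$$g_u=e^{2u\varphi}g_0,\qquad0\le u\le1,$$
and let $q_u$ be the function (2) for $(M,g_u)$. **All estimates below are uniform in $u$.**

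Fix a cone point and drop the index $j$. Near it,
$$g_u=|z|^{2a-2}e^{2\sigma}|dz|^2,\qquad a=1+u\beta,\qquad\sigma=(1-u)\psi+u\phi .$$
Here $a$ stays in a compact subset of $(0,\infty)$, and $\sigma$ satisfies (H) uniformly. Replacing $\sigma$ by $\sigma(0)$ gives the flat cone
$$\hat g=dr^2+a^2r^2d\theta^2,\qquad r=e^{\sigma(0)}|z|^a/a,\qquad\theta=\arg z .$$
Put $\omega=\phi(0)-(1+\beta)\psi(0)$. Recall that $\varphi=\beta\log|z|+\phi-\psi$. After decreasing $\delta$, we have
$$
\sigma-\sigma(0)=O(r^\delta),\qquad K_u=O(r^{\delta-2}),\qquad a\varphi=\beta\log(ar)+\omega+O(r^\delta). \tag{5}
$$

For the metric $a^2|z|^{2a-2}|dz|^2$ on $\mathbb C$, define the increasing limit
$$Q_a(\rho)=\lim_{N\to\infty}q^{\{|z|\le N\}}(1,\rho^{1/a}),\qquad\text{and put}\quad F_a=Q_a-\frac1{4\pi}.$$
Each term of the sequence is continuous in $(a,\rho)$ by the resolvent identity, so the limit is measurable. By scaling and rotation invariance, the corresponding limit for $\hat g$ and a general $\lambda$ is $Q_a(\sqrt\lambda\,r)$.

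**Lemma 2.** *There is $r_0\in(0,\frac12)$ such that:*

(a) $\displaystyle q_u=\frac1{4\pi}+\frac{K_u}{12\pi\lambda}+O\bigl((\lambda r^2)^{-2}\bigr)$ *for $\lambda^{-1/2}\le r\le r_0$;*

(b) $F_a(\rho)=O\bigl((1+\rho)^{-4}\bigr)$ *for $\rho>0$;*

(c) $q_u=Q_a(\sqrt\lambda\,r)+O\bigl(\varepsilon^\delta+(\lambda\varepsilon^2)^{-2}\bigr)$ *for $r\le\varepsilon\le r_0$.*

*Proof.* (a) At a point $z_0$, use the coordinate $w=z/z_0$. Then
$$
r(z_0)^{-2}g_u=a^2|w|^{2a-2}e^{2\sigma(z_0w)-2\sigma(0)}|dw|^2 . \tag{6}
$$
By (H), these metrics lie in a $C^\infty$-compact set of metrics on $\frac14\le|w|\le4$. Apply Lemma 1(b) with $U=\{|w-1|\le\frac12\}$ and discs of radius $\frac14$, so that $\ell\asymp r(z_0)$. Then apply (3) on $U$ to the metric (6), with spectral parameter $\lambda r(z_0)^2$.

(b) For $\rho\ge1$, the argument of (a) applies to the flat discs $\{|z|\le N\}$, uniformly for large $N$, and the curvature is zero. For $\rho\le1$, Lemma 1(b) with $U=\{|z|\le2\}$ gives $Q_a=q^U+O(1)$. Comparison with the zero potential gives $G^U(x,y)\le\frac1{2\pi}\log\frac4{|x-y|}$. Hence $q^U$ is bounded, by Hölder's inequality.

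(c) Let $r=\varepsilon$ on the circle $|z|=R$. Take $U=\{|z|\le2R\}$ and discs of radius $R/2$, so that $\ell\asymp\varepsilon$ by (6). Lemma 1(b) gives
$$q_u=q_u^U+O\bigl((\lambda\varepsilon^2)^{-2}\bigr),\qquad Q_a(\sqrt\lambda\,r)=\hat q^U+O\bigl((\lambda\varepsilon^2)^{-2}\bigr).$$
By (5) and Lemma 1(a), $q_u^U=(1+O(\varepsilon^\delta))\,\hat q^U$. By (b), $\hat q^U\le Q_a(\sqrt\lambda\,r)=O(1)$. $\square$

By (b), we may define the locally bounded functions
$$I(a)=2\pi\int_0^\infty F_a(\rho)\,\rho\,d\rho,\qquad J(a)=2\pi\int_0^\infty F_a(\rho)\log(a\rho)\,\rho\,d\rho .$$

**Proposition 3.** *The functions $q_u$ are uniformly bounded for $\lambda\ge1$. For some $\gamma>0$, as $\lambda\to\infty$,*
$$
\begin{aligned}
\lambda\int_M\varphi\,q_u\,dA_u={}&b_u\lambda+b'_u\sqrt\lambda+D_{g_u}(\varphi)\\
&+\sum_j\Bigl[\bigl(\omega_j-\tfrac12\beta_j\log\lambda\bigr)I(1+u\beta_j)+\beta_jJ(1+u\beta_j)\Bigr]+O(\lambda^{-\gamma}),
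\end{aligned}
$$
*where $b_u$ and $b'_u$ are continuous in $u$.*

*Proof.* Choose smooth cutoffs $\chi_j$ with disjoint supports, equal to $1$ near $P_j$ and supported in $\{r\le r_0\}$ for every $u$. Let $U$ be $M$ with still smaller discs about the $P_j$ removed.

On the support of $1-\sum\chi_j$, Lemma 1(b) gives $q_u=q_u^U+O(\lambda^{-2})$, and $g_u$ is smooth on $U$. Together with Lemma 2(b) and Lemma 2(c) for $\varepsilon=r_0$, this proves boundedness. It also shows that (4) holds on $M$ for $f=(1-\sum\chi_j)\varphi$.

It remains to treat the weight $\chi\varphi$ at one cone point. Define $\mathcal R$ by
$$
\lambda q_u=\frac\lambda{4\pi}+\frac{K_u}{12\pi}+\lambda F_a(\sqrt\lambda\,r)+\mathcal R. \tag{7}
$$
The first two terms complete $b_u\lambda$ and $D_{g_u}(\varphi)$.

To bound $\mathcal R$, choose $\varepsilon$ by $\lambda=\varepsilon^{-2-\delta/2}$. Lemma 2 and (5) give
$$
\mathcal R=O(\lambda^{-1}r^{-4})\quad(\varepsilon\le r\le r_0),\qquad
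\mathcal R=O(\lambda\varepsilon^\delta+\lambda^{-1}\varepsilon^{-4}+r^{\delta-2})\quad(r\le\varepsilon).
$$
Since $\varphi=O(|\log r|)$, it follows that
$$
\int|\chi\varphi\mathcal R|\,dA_u\lesssim\bigl(\lambda^{-1}\varepsilon^{-2}+\lambda\varepsilon^{2+\delta}+\varepsilon^\delta\bigr)|\log\varepsilon|\lesssim\varepsilon^{\delta/2}|\log\varepsilon|=O(\lambda^{-\gamma}).
$$

For the third term of (7), extend $\chi\varphi\,dA_u$ by zero. By (5),
$$\chi\varphi\,dA_u=\bigl(\beta\log(ar)+\omega+O(r^{\delta/2})\bigr)\,r\,dr\,d\theta .$$
This holds for all $r>0$, because away from $r=0$ the error term dominates the others. Substituting $\rho=\sqrt\lambda\,r$ and using Lemma 2(b), we obtain
$$
\int\chi\varphi\,\lambda F_a(\sqrt\lambda\,r)\,dA_u=\bigl(\omega-\tfrac12\beta\log\lambda\bigr)I(a)+\beta J(a)+O(\lambda^{-\delta/4}).\qquad\square
$$

## 4. Integrating along the path

Give $H_0^1(M)$ the inner product $E$, working modulo constants if $M$ is closed. The reciprocals of the positive eigenvalues $\mu_k(u)$ of $\Delta_u$ are the eigenvalues of the compact self-adjoint operator $T_u$ defined by
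$$E(T_uf,f)=\int f^2\,dA_u-\frac{N_0}{A_u}\Bigl(\int f\,dA_u\Bigr)^2 .$$
Near $[0,1]$, the map $u\mapsto e^{2u\varphi}$ is analytic into $L^p(dA_0)$ for some $p>1$. So $T_u$ is analytic, and the $\mu_k(u)$ are uniformly bounded away from $0$.

By Rellich's theorem, each $\mu_k(u)$ is continuous and piecewise analytic. Differentiating the eigenvalue equation along an analytic branch gives
$$\frac d{du}\mu_k^{-s}=2s\,\mu_k^{-s}w_k,\qquad w_k=\int\varphi\,e_k^2\,dA_u .$$
The term with $N_0$ contributes nothing here, because $\int e_k\,dA_u=0$ in the closed case.

Now set
$$
W(\lambda)=\int_0^1\sum_{\mu_k>0}\frac{\lambda^2w_k}{(\lambda+\mu_k)^2}\,du
=\int_0^1\lambda\int_M\varphi\,q_u\,dA_u\,du-\frac{N_0}2\log\frac{A_1}{A_0}.
$$
The second equality follows from (2) and $\frac d{du}A_u=2\int\varphi\,dA_u$. With $|w_k|$ in place of $w_k$, the series is $O(\lambda)$ for $\lambda\ge1$, since $q_u$ is bounded. It is $O(\lambda^2)$ for $\lambda\le1$, by termwise comparison with $\lambda=1$. We may therefore apply Fubini's theorem and the beta integral
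$$\int_0^\infty\frac{\lambda^{1-s}\,d\lambda}{(\lambda+\mu)^2}=\frac{\pi(1-s)}{\sin\pi s}\,\mu^{-s}.$$
For $1<\operatorname{Re}s<2$, this gives
$$
\zeta_1(s)-\zeta_0(s)=\frac{2s\sin\pi s}{\pi(1-s)}\int_0^\infty W(\lambda)\,\lambda^{-s-1}\,d\lambda . \tag{8}
$$

By Proposition 3,
$$W(\lambda)=b\lambda+b'\sqrt\lambda+L\log\lambda+B+O(\lambda^{-\gamma})$$
for certain constants $b,b',L,B$. Hence the integral in (8) equals
$$\frac b{s-1}+\frac{b'}{s-\frac12}+\frac L{s^2}+\frac Bs$$
plus a function holomorphic for $-\gamma<\operatorname{Re}s<2$. The prefactor in (8) is $2s^2(1+s+O(s^2))$, and $\zeta_0$ is regular at $0$ by the smooth heat asymptotics. Thus $\zeta_1$ continues analytically to $0$, and
$$\zeta_1(s)-\zeta_0(s)=2L+2(L+B)s+O(s^2).$$

To write out $L$ and $B$, note that $\partial_{\mathbf n}\varphi\,ds$ is conformally invariant, and that
$$K_u\,dA_u=(1-u)K_0\,dA_0+uK_1\,dA_1,\qquad\kappa_u\,ds_u=(\kappa_0+u\,\partial_{\mathbf n}\varphi)\,ds_0 .$$
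Therefore $2\int_0^1D_{g_u}(\varphi)\,du=S$. Put
$$c(\beta)=-\int_0^1I(1+u\beta)\,du,\qquad\widetilde C(\beta)=\beta\int_0^1(2J-I)(1+u\beta)\,du .$$
Proposition 3 now yields
$$
\zeta_1(0)-\zeta_0(0)=\sum_j\beta_j\,c(\beta_j), \tag{9}
$$
$$
\zeta_1'(0)-\zeta_0'(0)=S-N_0\log\frac{A_1}{A_0}+\sum_j\bigl(\widetilde C(\beta_j)-2\omega_j\,c(\beta_j)\bigr). \tag{10}
$$
Since $\omega_j=\phi_j(0)-(1+\beta_j)\psi_j(0)$, formula (10) is exactly (1) once we know that
$$
c(\beta)=\frac\beta{12(\beta+1)},\qquad\widetilde C(\beta)=C(\beta). \tag{11}
$$
The functions $c$ and $\widetilde C$ depend only on $\beta$, so one example for each $\beta$ determines them.

## 5. The constants

From now on, $a=\beta+1$. On the Riemann sphere, with $z=e^{t+i\theta}$, take the spindle
$$g_1=\frac{4a^2|z|^{2a-2}|dz|^2}{(1+|z|^{2a})^2}=\frac{a^2(dt^2+d\theta^2)}{\cosh^2at},$$
and let $g_0$ be the round metric, which is the case $a=1$. Then $A_1/A_0=a$. There are two cone points of order $\beta$. Each satisfies (H) and has $\omega=\log a-\beta\log2$.

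The determinant of the spindle was studied in [SZ, Kl]. We compute it directly.

**The term $S$.** Put $f=\log\cosh at$ and $h=\log\cosh t$. Then $\varphi=\log a+h-f$ and $K_0\,dA_0+K_1\,dA_1=(f''+h'')\,dt\,d\theta$. Integrating by parts and using $f'^2=a^2-f''$ and $h'^2=1-h''$, we find, as $T\to\infty$,
$$\int_{-T}^T(h-f)(f''+h'')\,dt=2(1-a^2)T+\int_{-T}^T(f'^2-h'^2)\,dt+o(1)=-2\beta+o(1).$$
Since $\int_{\mathbb R}(f''+h'')\,dt=2(a+1)$, it follows that
$$
S=\tfrac13\bigl((a+1)\log a-\beta\bigr). \tag{12}
$$

**The spectrum.** In the variable $x=\tanh at$, we have $dA_1=a\,dx\,d\theta$ and
$$\Delta_1=-\partial_x(1-x^2)\partial_x-\frac{\partial_\theta^2}{a^2(1-x^2)} .$$
Let $m\in\mathbb Z$ and $\tau=|m|/a$. On functions $e^{im\theta}(1-x^2)^{\tau/2}p(x)$, this operator acts by
$$p\longmapsto-(1-x^2)p''+2(\tau+1)xp'+\tau(\tau+1)p .$$
On polynomials the map is triangular, with distinct diagonal entries $(l+\tau)(l+\tau+1)$, $l\ge0$. So it has a polynomial eigenvector of each degree $l$.

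The resulting eigenfunctions are bounded and have finite energy, so they belong to the Friedrichs domain. They are complete, by Fourier expansion and the Weierstrass theorem. The spectrum is therefore
$$\nu(\nu+1),\qquad\nu=l+|m|/a,\qquad l\ge0,\quad m\in\mathbb Z .$$

**The zeta function.** Abbreviate $\zeta_B(s)=\zeta_B(s;a,1,1)$. We have
$$\Gamma(s)\zeta_B(s)=\int_0^\infty\frac{t^{s-1}\,dt}{(1-e^{-at})(e^t-1)} .$$
Expanding the integrand at $t=0$ shows that $\zeta_B$ has a simple pole of residue $1/a$ at $s=2$, and that
$$\zeta_B(0)=\tfrac1{12}(a+a^{-1})-\tfrac14 .$$
Summing over the pairs $(l,m)\neq(0,0)$,
$$Z(s):=\sum\nu^{-s}=\zeta_R(s)+2a^s\zeta_B(s),\qquad\sum(\nu+1)^{-s}=Z(s)-1-2a^s\zeta_R(s).$$

Now use the identity
$$2\bigl(\nu(\nu+1)\bigr)^{-s}=\nu^{-2s}+(\nu+1)^{-2s}-\bigl(\nu^{-s}-(\nu+1)^{-s}\bigr)^2 .$$
The last square is $s^2\bigl(\nu^{-2s-2}+O(\nu^{-2\operatorname{Re}s-3})\bigr)$, locally uniformly in $s$. Its sum therefore continues to $s=0$ as $s^2Z(2s+2)+O(s^2)=as+O(s^2)$. Thus
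$$\zeta_1(s)=2a^{2s}\zeta_B(2s)+(1-a^{2s})\zeta_R(2s)-\frac12-\frac{as}2+O(s^2).$$
Since $\zeta_R(0)=-\frac12$, we obtain
$$
\zeta_1(0)=\frac{a+a^{-1}}6-1,\qquad\zeta_1'(0)=4\zeta_B'(0)+\frac{a+a^{-1}}3\log a-\frac a2 .
$$
For $a=1$ we have $\zeta_B(s)=\zeta_R(s-1)$. Hence $\zeta_0(0)=-\frac23$ and $\zeta_0'(0)=4\zeta_R'(-1)-\frac12$.

**Conclusion.** Equation (9) reads $\beta^2/(6a)=2\beta\,c(\beta)$, which is the first identity in (11). With (12), equation (10) becomes
$$
4\zeta_B'(0)-4\zeta_R'(-1)+\frac{a+a^{-1}}3\log a-\frac\beta2
=\frac{(a+1)\log a-\beta}3-\log a+2\widetilde C(\beta)-\frac\beta{3a}(\log a-\beta\log2).
$$
Solving for $\widetilde C$,
$$\widetilde C(\beta)=2\zeta_B'(0)-2\zeta_R'(-1)-\frac{\beta^2}{6a}\log2-\frac\beta{12}+\frac12\log a=C(\beta).$$
This proves (11), and with it the theorem. $\blacksquare$
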